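\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bzero}{\mathbf{0}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[From local relations to crystal graphs]{From local relations to crystal graphs: Stembridge's problem in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
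We determine exactly when the highest weight crystals of a symmetrizable Kac-Moody algebra are characterized by their local structure. This happens if and only if the Cartan matrix satisfies $a_{ij}a_{ji}\le 3$ for all $i\ne j$. First, one uniform axiom, together with the usual condition on weights, is shown to characterize highest weight crystals in every symmetrizable type. Under the above hypothesis it is a finite list of conditions of radius at most $16$. We write this list out, and thereby settle the open case $G_2$. Second, when the hypothesis fails, we construct for every $r$ a graded poset with a least element which has the character of a crystal and agrees with that crystal on all balls of radius $r$, but is not a crystal.

The same condition is shown to govern the crystal analogue, due to Hersh and Lenart, of the word property of Coxeter groups. When it holds, fifteen explicit relations amongst crystal operators connect the saturated chains of every lower interval. When it fails, no finite set of relations does so. In particular, there is no finite complete list of confluence relations in types $A_1^{(1)}$ and $A_2^{(2)}$, as Tsuchioka expected.
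\end{abstract}

\maketitle

\section{Introduction}

To each integrable highest weight representation of a symmetrizable Kac-Moody algebra $\g$, Kashiwara \cite{Kas1} attached an edge-colored directed graph $B(\lambda)$, its crystal. Characters, tensor product multiplicities and branching rules can all be read from these graphs. In practice one often meets the graph first, as a family of operators on combinatorial objects, and must then prove that it comes from a representation. It is therefore a basic problem to recognize crystals by looking only at small neighborhoods of their vertices.

Stembridge \cite{Ste} solved this problem in simply laced type. His axioms specify when the relations $f_if_j=f_jf_i$ and $f_if_j^2f_i=f_jf_i^2f_j$ hold, and they have become the standard test for a graph to be a crystal. He raised the same problem for the other types. In doubly laced type, Sternberg \cite{Sternberg} established the further relations, of degrees $5$ and $7$, that Stembridge had conjectured. Systems of axioms for $B_2$ were then given by Danilov, Karzanov and Koshevoy \cite{DKK} and by Tsuchioka \cite{Ts}; the latter paper compares the two. Each of these results rests on a detailed analysis of one root system. For $G_2$, neither a list of axioms nor a complete list of relations has been available, and calculations indicated more than $40$ local moves \cite[Section~2.2]{HL}. At the end of the introduction of \cite{Ts}, Tsuchioka poses the $G_2$ problem and anticipates a computer-assisted proof. He also expects that types $A_1^{(1)}$ and $A_2^{(2)}$ have no finite complete list of relations, and asks whether an infinite list can be written down uniformly.

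A closely related question comes from viewing $B(\lambda)$ as a poset, with the highest weight vertex as its minimum $\hat0$. Hersh and Lenart \cite{HL} compared this poset with the weak Bruhat order, to which it projects by the key map. They lifted the word property of Coxeter groups to simply and doubly laced crystals, by showing that the relations of Stembridge and Sternberg connect any two saturated chains in a lower interval $[\hat0,v]$. They also showed that general intervals behave much worse; see \cite{DW,Lynch} for later work in that direction. Whether finitely many moves suffice for lower intervals in the remaining types was left open.

We answer both questions for every symmetrizable $\g$, and the two answers agree. Call $\g$ \emph{$2$-spherical} if $a_{ij}a_{ji}\le3$ for all $i\ne j$. This class contains all finite types, all affine types except $A_1^{(1)}$ and $A_2^{(2)}$, and many indefinite types. Our main result, Theorem~\ref{main}, says that the crystals of $\g$ have a local characterization if and only if $\g$ is $2$-spherical, and that this is also the exact condition for finitely many moves to connect the saturated chains of all lower intervals.

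The positive half does not treat the root systems separately. Given a vertex $x$ and two colors, we delete initial segments of all strings of these colors, until $x$ is at most one step from the bottom of each of its two strings. In a crystal, what remains below $x$ is a lower interval of the rank two crystal $B(\infty)$, and the possible intervals are indexed by the vertices of the single rank two crystal $B(\rho)$. Theorem~\ref{characterization} shows that this property characterizes highest weight crystals in all symmetrizable types, which gives the uniform description that Tsuchioka asked for. In type $G_2$ the crystal $B(\rho)$ has $64$ vertices, of which $44$ give relations; they are displayed in Table~\ref{tableT}. After cancellation these relations reduce to fourteen, and Theorem~\ref{moves} shows that their maximal degree $16$ cannot be lowered.

The negative half needs more than the existence of relations of high degree, since these might still be forced by local conditions. In Theorem~\ref{negative} we use the key map to find a set of edges in a suitable $B(\lambda)$ which every short cycle crosses an even number of times, although a certain long cycle crosses it once. We arrange for two copies of this set to occur in the same crystal, cut along both, and reglue crosswise. The result has the same balls of a prescribed radius as $B(\lambda)$, even when all string lengths are recorded, but it is not a crystal.

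The paper is organized as follows. Section~\ref{background} reviews the facts about crystals that we use and fixes the meaning of ``local.'' Sections~\ref{axiom-section} and~\ref{char-section} introduce the axiom and prove the characterization. Section~\ref{table-section} makes the axiom explicit, and Section~\ref{moves-section} deduces the word property. Section~\ref{negative-section} contains the negative results and may be read directly after Section~\ref{background}. Section~\ref{final-section} combines the two halves.

\section{Basic setup and background}\label{background}

\subsection{Colored graphs and crystals}\label{graphs}

Let $\g$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$ for $i\in I$, where $2\le|I|<\infty$, and with Cartan matrix $a_{ij}=\inner{\alpha_j}{\alpha_i^\vee}$. We write $\lambda_i=\inner{\lambda}{\alpha_i^\vee}$, and $\rho$ denotes a weight with all $\rho_i=1$.

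\begin{definition}
An \emph{$I$-graph} is a directed graph, with edges colored by $I$, such that:
\begin{enumerate}
\item[(P1)] there are no infinite monochromatic paths and no monochromatic circuits;
\item[(P2)] each vertex has at most one incoming and at most one outgoing edge of each color.
\end{enumerate}
\end{definition}

For an edge $x\to y$ of color $i$ we write $y=f_i(x)$ and $x=e_i(y)$, and these operators take the value $\Bzero$ when the edge is absent. Let $\eps_i(x)$ and $\varphi_i(x)$ be the numbers of times that $e_i$ and $f_i$, respectively, can be applied to $x$. (They are denoted $-\delta(x,i)$ and $\eps(x,i)$ in \cite{HL,Ste}.) A \emph{source} is a vertex with no incoming edge. It is a \emph{least element} if every vertex is reached from it by a directed path. We will need one more of Stembridge's axioms:
\begin{enumerate}
\item[(P3)] for every edge $x\to y$ of color $j$ and every $i\in I$,
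\[\varphi_i(y)-\eps_i(y)=\varphi_i(x)-\eps_i(x)-a_{ij}\,.\]
\end{enumerate}

For $\lambda$ dominant integral, the crystal $B(\lambda)$ is an $I$-graph which satisfies (P3), has a least element $\hat0$, and depends only on the numbers $\lambda_i$. Following \cite{HL}, we regard it as a graded poset in which the $f_i$ go up. For $J\subseteq I$ we write $B_J(\lambda)$ for the crystals of the Cartan matrix $(a_{ij})_{i,j\in J}$. The connected components obtained by keeping only the colors in $J$ are called \emph{$J$-components}.

We use two standard facts \cite{Kas1,Kas3}. First, every $J$-component of $B(\lambda)$ is a highest weight crystal for $J$. Second, $B(\mu)\otimes B(\lambda)$ is a disjoint union of highest weight crystals, in which
\begin{equation}\label{tensor}
e_i(\hat0\otimes x)=\begin{cases}\hat0\otimes e_i(x)&\text{if }\eps_i(x)>\mu_i\,,\\ \Bzero&\text{otherwise.}\end{cases}
\end{equation}

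\subsection{The crystal $B(\infty)$ and its coordinates}\label{coordinates}

The crystal $B(\infty)$ has a least element $\hat0$ of weight $0$, and its operators $f_i$ never vanish. It carries Kashiwara's weight-preserving involution $b\mapsto b^*$. As a colored graph, $B(\lambda)$ is the subgraph of $B(\infty)$ induced on the order ideal
\begin{equation}\label{ideal}
\{b\in B(\infty)\,:\,\eps_i(b^*)\le\lambda_i\text{ for all }i\}\,;
\end{equation}
see \cite[Section~8]{Kas3}. Thus any finite subset of $B(\infty)$ lies in some $B(\lambda)$. The functions $\eps_i$ of the two graphs agree. With $\wt$ denoting the weight in $B(\infty)$, in $B(\lambda)$ we have
\begin{equation}\label{phi}
\varphi_i(b)=\eps_i(b)+\inner{\lambda+\wt(b)}{\alpha_i^\vee}\,.
\end{equation}

Now fix a sequence $\iota=(i_1,i_2,\ldots)$ with $i_k\ne i_{k+1}$, in which every color occurs infinitely often. Let $\ZZ^\infty$ be the set of finitely supported integer sequences $z=(z_1,z_2,\ldots)$, and put
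\[\sigma_k(z)=z_k+\sum_{l>k}a_{i_ki_l}z_l\,,\qquad \eps_i(z)=\max_{k\,:\,i_k=i}\sigma_k(z)\,,\qquad \wt(z)=-\sum_kz_k\alpha_{i_k}\,.\]
Call $k$ an \emph{$i$-maximizer} if $i_k=i$ and $\sigma_k(z)=\eps_i(z)$. The operator $f_i$ adds $1$ to $z_k$ at the first $i$-maximizer. If $\eps_i(z)>0$, then $e_i$ subtracts $1$ from $z_k$ at the last $i$-maximizer; otherwise $e_i(z)=\Bzero$.

\begin{theorem}[\cite{Kas2}; see Section~2.4 of \cite{NZ}]\label{embedding}
The crystal $B(\infty)$ is isomorphic to the connected component of the zero sequence in $\ZZ^\infty$. The coordinates of $b\in B(\infty)$ are the string parameters of $b^*$, that is, $z_k=\eps_{i_k}\bigl(e_{i_{k-1}}^{z_{k-1}}\cdots e_{i_1}^{z_1}(b^*)\bigr)$.
\end{theorem}

\begin{theorem}[Theorem~4.1 of \cite{NZ}]\label{cone}
Let $I=\{1,2\}$ with $a_{12}a_{21}\ge4$, and let $\iota=(1,2,1,2,\ldots)$. Put $m_k=-a_{i_ki_{k+1}}$, and define $\tau_0=0$, $\tau_1=1$ and $\tau_{k+1}=m_k\tau_k-\tau_{k-1}$. Then $\tau_k>0$ for $k\ge1$, and $B(\infty)$ consists of the nonnegative $z\in\ZZ^\infty$ with $\tau_kz_k\ge\tau_{k-1}z_{k+1}$ for all $k\ge1$.
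\end{theorem}

\subsection{The key}\label{key}

For $b\in B(\infty)$, the \emph{key} $\kappa(b)$ is the smallest Weyl group element $w$, in strong Bruhat order, whose Demazure crystal $B_w(\infty)$ contains $b$. Since $B_w(\lambda)=B(\lambda)\cap B_w(\infty)$ by \cite{Kas2}, this is the usual key of $b$ in any $B(\lambda)$ with $\lambda$ regular that contains $b$. We need the following properties; see \cite[Section~5]{Li} and \cite[Sections~2.6 and~6]{HL}.
\begin{enumerate}
\item[(K1)] If $\eps_i(b)>0$, then $\kappa(f_i(b))=\kappa(b)$.
\item[(K2)] If $\eps_i(b)=0$, then $s_i\kappa(b)>\kappa(b)$, and $\kappa(f_i(b))$ is $\kappa(b)$ or $s_i\kappa(b)$.
\item[(K3)] If $s_{j_1}\cdots s_{j_d}$ is a reduced expression for $\kappa(b)$, then $b=f_{j_1}^{n_1}\cdots f_{j_d}^{n_d}(\hat0)$ for some $n_1,\ldots,n_d\ge0$. In particular, only $\hat0$ has key $1$.
\item[(K4)] The extremal vertex of $B(\rho)$ of weight $w\rho$ has key $w$.
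\end{enumerate}
By (K1) and (K2), the key is a poset map to the left weak order.

\subsection{Local characterizations and moves}\label{local}

The \emph{$r$-ball} of a vertex $x$ in an $I$-graph $X$ is the subgraph induced on the vertices at distance at most $r$ from $x$, where distance ignores the directions of edges. It is rooted at $x$, and each of its vertices is labeled by all of its string lengths $\eps_i,\varphi_i$ in $X$. Isomorphisms of balls must preserve the root, colors, directions and labels.

\begin{definition}\label{deflocal}
An $I$-graph is \emph{$r$-locally a crystal} if each of its $r$-balls is isomorphic to an $r$-ball in some $B(\lambda)$. The crystals of $\g$ have a \emph{local characterization} if, for some $r$, every $I$-graph which has a least element and is $r$-locally a crystal is isomorphic to some $B(\lambda)$.
\end{definition}

The axioms of \cite{Ste,Ts} involve only string lengths and equalities of vertices within a bounded distance. Any axiom of this kind that holds in all crystals also holds, for large $r$, in every graph that is $r$-locally a crystal. So if there is no local characterization in the sense of Definition~\ref{deflocal}, then no system of such axioms of bounded radius characterizes the crystals of $\g$.

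A \emph{move of degree $d$} on a saturated chain replaces a segment with $d$ edges by another saturated chain with the same endpoints. The \emph{relation} used by the move is the pair of color sequences of the two segments, which we write as an equality of two products of operators $f_i$.

\section{Truncated strings and a uniform local axiom}\label{axiom-section}

In this section we state our axiom and prove that crystals satisfy it. Let $X$ be an $I$-graph, and let $J=\{i,j\}$ be a pair of distinct colors. A \emph{threshold} is a pair $\mu=(\mu_i,\mu_j)$ of nonnegative integers. For $k\in J$, put
\[\eps_k^\mu(x)=\max\bigl(0,\,\eps_k(x)-\mu_k\bigr)\,.\]
This is what $\eps_k(x)$ becomes if the lowest $\mu_k$ edges of every $k$-string are deleted.

\begin{definition}
Let $(k_1,k_2,k_3,\ldots)=(i,j,i,\ldots)$. The \emph{greedy $i$-chain} below $x$ with threshold $\mu$ is the downward path defined by
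\[x_0=x\,,\qquad n_t=\eps^\mu_{k_t}(x_{t-1})\,,\qquad x_t=e_{k_t}^{n_t}(x_{t-1})\qquad(t\ge1)\,.\]
We write $\str_i^\mu(x)=(n_1,n_2,\ldots)$. If these exponents are eventually $0$, then the chain \emph{ends} at the eventual value of $x_t$. The greedy $j$-chain and $\str_j^\mu(x)$ are defined by exchanging $i$ and $j$.
\end{definition}

For $b\in B_J(\infty)$ and $\mu=(0,0)$ we obtain the two usual string parametrizations, denoted $\str_i(b)$ and $\str_j(b)$. Here both chains end at $\hat0$, so either parametrization determines $b$. Define
\[T_J=\{b\in B_J(\infty)\,:\,\eps_i(b)\le1\text{ and }\eps_j(b)\le1\}\,.\]
Our axiom is the following.
\begin{enumerate}
\item[(T)] Let $x$ be a vertex, $J=\{i,j\}$ a pair of colors, and $\mu$ a threshold such that $\eps_i^\mu(x)\le1$ and $\eps_j^\mu(x)\le1$. Then there is $b\in T_J$ with
\[\str_i^\mu(x)=\str_i(b)\qquad\text{and}\qquad\str_j^\mu(x)=\str_j(b)\,,\]
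and the two greedy chains below $x$ end at the same vertex.
\end{enumerate}

\begin{lemma}\label{necessity}
Every crystal $B(\lambda)$ satisfies {\rm (T)}.
\end{lemma}

\begin{proof}
Identify the $J$-component of $x$ with some $B_J(\lambda')$, and regard $\mu$ as a dominant weight for $J$. By \eqref{tensor}, the injective map $y\mapsto\hat0\otimes y$ into $B_J(\mu)\otimes B_J(\lambda')$ turns $\eps_k^\mu$ into $\eps_k$. It also turns greedy chains with threshold $\mu$ into greedy chains with threshold $(0,0)$. The connected component of $\hat0\otimes x$ is a highest weight crystal, and hence an order ideal of $B_J(\infty)$. Let $b\in B_J(\infty)$ correspond to $\hat0\otimes x$. Then $b\in T_J$, the exponents are as claimed, and the images of both chains end at the least element of this component.
\end{proof}

\begin{lemma}\label{size}
We have $T_J=\{b^*\,:\,b\in B_J(\rho)\}$. Hence $T_J$ is finite if and only if $a_{ij}a_{ji}\le3$. In that case its size, the number of its elements with $\eps_i=\eps_j=1$, and the largest rank $d_J$ of its elements are as follows:
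\[\begin{array}{c|cccc}
\text{\rm type of }J&A_1\times A_1&A_2&B_2&G_2\\\hline
|T_J|&4&8&16&64\\
\eps_i=\eps_j=1&1&3&8&44\\
d_J&2&4&7&16
\end{array}\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{ideal}, and $B_J(\rho)$ is finite exactly in finite type. It then has $2^m$ vertices, where $m$ is the number of positive roots, and its rank is the sum of the heights of the positive roots. Again by \eqref{ideal}, the elements of $T_J$ with $\eps_i=0$, and those with $\eps_j=0$, are counted by the dimensions of the two fundamental representations. The middle row is therefore $4-2-2+1$, $8-3-3+1$, $16-4-5+1$ and $64-7-14+1$.
\end{proof}

\begin{corollary}\label{radius}
If $\g$ is $2$-spherical, then every $I$-graph that is $16$-locally a crystal satisfies {\rm (P3)} and {\rm (T)}.
\end{corollary}

\begin{proof}
Axiom (P3) concerns the labels on a single edge. By Lemmas~\ref{necessity} and~\ref{size}, the greedy chains that (T) considers in a crystal have at most $16$ edges. They therefore lie in the $16$-ball of $x$, whose labels dictate each step and also the point at which each chain ends.
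\end{proof}

\begin{remark}
Formulas \eqref{tensor} and \eqref{ideal} are familiar from the Littlewood-Richardson rule for crystals, and Kamnitzer and Tingley \cite{KT} combined them to describe the crystal commutor. There one takes $\mu_k\ge\eps_k(x)$, so that $\hat0\otimes x$ is a source. Here we allow $\mu_k$ to be one less.
\end{remark}

\section{A characterization of crystals in every symmetrizable type}\label{char-section}

We now prove the converse of Lemma~\ref{necessity}. As in \cite{Ste,Ts}, the isomorphism is built one rank at a time. However, no dual axioms for the operators $f_i$ are required, and we assume neither that the source is unique nor that the graph is acyclic.

\begin{theorem}\label{characterization}
Let $\g$ be any symmetrizable Kac-Moody algebra, and let $X$ be a connected $I$-graph with a source $x_0$. Then $X$ is isomorphic to a highest weight crystal of $\g$ if and only if it satisfies {\rm (P3)} and {\rm (T)}. In that case $X\cong B(\lambda)$, where $\lambda_i=\varphi_i(x_0)$.
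\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{necessity}. Assume (P3) and (T), and let $\lambda$ be as stated. By induction on rank, we define $\psi:B(\lambda)\to X$ so that, for all $k\in I$,
\begin{enumerate}
\item[(a)] $\eps_k(\psi(b))=\eps_k(b)$ and $\varphi_k(\psi(b))=\varphi_k(b)$;
\item[(b)] $e_k(\psi(b))=\psi(e_k(b))$ whenever $e_k(b)\ne\Bzero$.
\end{enumerate}
Start with $\psi(\hat0)=x_0$. Given $b\ne\hat0$, choose $i$ with $e_i(b)\ne\Bzero$. By (a) for $e_i(b)$, the vertex $x=f_i(\psi(e_i(b)))$ exists and $\eps_i(x)=\eps_i(b)$. Put $\psi(b)=x$, so that (b) holds for $k=i$.

Now let $j\ne i$, and set $M=\max(\eps_j(x),\eps_j(b))$. If $M=0$, then $\eps_j(x)=\eps_j(b)$ and (b) is vacuous for $k=j$. Suppose that $M>0$, and take $J=\{i,j\}$ with the threshold
\[\mu_i=\eps_i(b)-1\,,\qquad\mu_j=M-1\,.\]
Both $x$ and $b$ satisfy the hypothesis of (T). Their greedy $i$-chains have first exponent $1$, and so pass to $\psi(e_i(b))$ and $e_i(b)$, respectively. From there on, (a) and (b) in lower ranks show that $\psi$ carries one chain to the other. Hence $\str_i^\mu(x)=\str_i^\mu(b)$. Moreover, if the chain below $b$ ends at $t$, then the chain below $x$ ends at $\psi(t)$.

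Axiom (T) holds in both graphs, and an element of $T_J$ is determined by $\str_i$. It follows that $\str_j^\mu(x)=\str_j^\mu(b)$. The first entries of these sequences are $\eps_j^\mu(x)$ and $\eps_j^\mu(b)$, and at least one of them is $1$ by the choice of $M$. So both are $1$, which means that $\eps_j(x)=\eps_j(b)=M$.

By (T), the greedy $j$-chains below $x$ and $b$ also end at $\psi(t)$ and $t$. Removing their top edges, we obtain directed paths from $\psi(t)$ to $e_j(x)$ and from $t$ to $e_j(b)$ with the same sequence of colors. By (b) in lower ranks, that sequence also leads from $\psi(t)$ to $\psi(e_j(b))$. Thus $e_j(x)=\psi(e_j(b))$, by (P2). This proves (b) and the first half of (a) for all colors. The second half of (a) follows from (P3), applied to the edges of color $i$ entering $x$ and $b$. The induction is complete.

By (a) and (b), the map $\psi$ commutes with all $e_k$ and $f_k$, including where they vanish. Since $X$ is connected, $\psi$ is surjective. Suppose that $\psi(b)=\psi(b')$. A sequence of operators $e_k$ taking $b$ to $\hat0$ then takes $b'$ to a preimage of $x_0$. This preimage is a source by (a), so it is $\hat0$, and $b=b'$ by (P2).
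\end{proof}

In finite type, even the existence of a source follows from the axioms.

\begin{corollary}\label{noglobal}
Let $X$ be an arbitrary $I$-graph.
\begin{enumerate}
\item[{\rm (1)}] $X$ satisfies {\rm (P3)} and {\rm (T)} if and only if, for each pair $J$ of colors, every $J$-component of $X$ is a highest weight crystal.
\item[{\rm (2)}] If $\g$ has finite type, then $X$ satisfies {\rm (P3)} and {\rm (T)} if and only if it is a disjoint union of crystals $B(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each instance of an axiom involves at most two colors, so the axioms are necessary in both parts. For sufficiency, by Theorem~\ref{characterization} we only need to find a source in each relevant component.

(1) Any vertex $y$ has $\eps_i^\mu(y)=\eps_j^\mu(y)=0$ for some threshold $\mu$. Decrease the positive entries of $\mu$ by $1$, obtaining $\mu'$. By (T), the greedy chains below $y$ with threshold $\mu'$ end, and they do so at a vertex $y'$ with $\eps_i^{\mu'}(y')=\eps_j^{\mu'}(y')=0$. Repeating this until the threshold is $(0,0)$, we reach a source of the $J$-component of $y$.

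(2) Let $E_i(x)=e_i^{\eps_i(x)}(x)$. In a highest weight crystal of finite type, the product of the $E_i$ along a reduced expression for the longest element sends every vertex to $\hat0$; see \cite[Section~1]{Li2}. Applying this in rank two and using (1), we see that the $E_i$ satisfy the braid relations on $X$. By the word property \cite[Theorem~3.3.1]{BB}, their product $E$ along a reduced expression for the longest element of the Weyl group of $\g$ does not depend on the expression. Any $E_i$ can be made the leftmost factor, so $E(x)$ is a source for every $x$.
\end{proof}

\begin{remark}
The property in part (1) is usually called regularity. It is what one has to verify for crystals that have no highest weight, such as the finite affine crystals of \cite{KMN}. Corollary~\ref{noglobal} makes this a local test in types $G_2^{(1)}$ and $D_4^{(3)}$ as well.
\end{remark}

\section{The explicit axioms in types $A_2$, $B_2$ and $G_2$}\label{table-section}

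Let $J=\{1,2\}$ be of finite type, labeled so that $a_{12}=-2$ in type $B_2$ and $a_{12}=-3$ in type $G_2$. We record $b\in T_J$ as $\str_1(b)|\str_2(b)$, omitting commas and trailing zeros. For example, $124|1312$ stands for $b=f_1f_2^2f_1^4(\hat0)=f_2f_1^3f_2f_1^2(\hat0)$.

\begin{theorem}\label{explicit}
The sets $T_J$ of finite type are those listed in the right-hand column of Table~{\rm \ref{tableT}}.
\end{theorem}

\begin{table}[ht]
{\footnotesize
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
\text{type}&f_2\text{ applied to}&\text{elements of }T_J\\\hline
A_1\times A_1&&0|0,\ \ 1|01\\
&0|0&01|1,\ \ 11|11\\\hline
A_2&&0|0,\ \ 1|01\\
&0|0&01|1,\ \ 011|11,\ \ 111|12\\
&1|01&11|011\\
&11|011&12|111,\ \ 121|121\\\hline
B_2&&0|0,\ \ 1|01\\
&0|0&01|1,\ \ 011|11,\ \ 012|12,\ \ 112|13\\
&1|01&11|011,\ \ 111|0111\\
&11|011&12|111,\ \ 121|1111,\ \ 122|1211,\ \ 123|1311\\
&012|12&0121|121,\ \ 1121|131\\
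&1121|131&1221|132,\ \ 1231|1321\\\hline
G_2&&0|0,\ \ 1|01\\
&0|0&01|1,\ \ 011|11,\ \ 012|12,\ \ 013|13,\ \ 113|14\\
&1|01&11|011,\ \ 111|0111,\ \ 112|0112\\
&11|011&12|111,\ \ 121|1111,\ \ 122|1112,\ \ 123|1212,\ \ 124|1312,\ \ 125|1412\\
&012|12&0121|121,\ \ 01211|1211,\ \ 01311|1311,\ \ 11311|1411\\
&013|13&0131|131,\ \ 1131|141\\
&112|0112&1121|01121,\ \ 11211|011211\\
&0131|131&0132|132,\ \ 01321|1321,\ \ 01322|1322,\ \ 01323|1323,\ \ 11323|1423\\
&1121|01121&1221|11121,\ \ 12211|111211,\ \ 12311|121211,\ \ 12411|131211,\ \ 12511|141211\\
&123|1212&1231|12121,\ \ 1241|13121,\ \ 1251|14121\\
&1131|141&1132|142,\ \ 11321|1421,\ \ 11322|1422\\
&1132|142&1232|143,\ 12321|1431,\ 12322|1432,\ 12323|1433,\ 12423|1434,\ 12523|1435\\
&1241|13121&1242|13221,\ \ 12421|132211,\ \ 12422|132311,\ \ 12522|142311\\
&01323|1323&013231|13231,\ \ 113231|14231\\
&1251|14121&1252|14221,\ \ 12521|142211\\
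&1252|14221&1253|14321,\ \ 12531|143211,\ \ 12532|143311,\ \ 12533|143411,\ \ 12534|143511\\
&113231|14231&123231|14331,\ \ 124231|14341,\ \ 125231|14351\\
&125231|14351&125331|14352,\ \ 125341|143521
\end{array}\]}
\caption{The pairs of exponent sequences allowed by axiom (T).}\label{tableT}
\end{table}

\begin{proof}
By Lemma~\ref{size} and Theorem~\ref{embedding}, the required pairs are the coordinates of the vertices of $B_J(\rho)$ with respect to $(1,2,1,\ldots)$ and $(2,1,2,\ldots)$. They are obtained from $0|0$ by applying $f_1$ or $f_2$ to both sequences at once, using the rule of Section~\ref{coordinates}, whenever \eqref{phi} is positive for $\lambda=\rho$. The table records this calculation. Each line is a full $1$-string of $B_J(\rho)$, so each entry is $f_1$ of the one before it. Apart from the first line of each type, a line begins with $f_2$ of the earlier entry shown in the middle column. The numbers of distinct entries are $4$, $8$, $16$ and $64$, so the lists are complete.
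\end{proof}

\begin{example}
Take the entry $1221|11121$ in type $G_2$. Its weight is $-3\alpha_1-3\alpha_2$. For the first sequence, $(\sigma_1,\sigma_3,\sigma_5)=(-4,-1,0)$, and for the second, $(\sigma_2,\sigma_4,\sigma_6)=(-1,-1,0)$. So $f_1$ acts at positions $5$ and $6$, respectively, and gives $12211|111211$. Since $\eps_1=0$, formula \eqref{phi} gives $\varphi_1=1-6+9=4$, and the line has five entries.
\end{example}

\begin{remark}
Like Stembridge's axioms, (T) depends only on the increments of the string lengths along edges. Indeed, write $\mu_k=\eps_k(x)+t_k$, where $t_k\ge-1$, and where $t_k=-1$ is allowed only if $e_k(x)\ne\Bzero$. The greedy chains then depend only on the $t_k$ and on the differences $\eps_k(y)-\eps_k(x)$.

Only a few values of the $t_k$ matter. If $t_i,t_j\ge0$, there is nothing to check. The case $(t_i,t_j)=(-1,0)$ forces $\eps_j(e_i(x))-\eps_j(x)\le-a_{ji}$, by the table, and then the cases $(-1,t_j)$ with $t_j\ge-a_{ji}$ hold automatically. In type $G_2$ there are thus at most five tests at each vertex, namely
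\[(t_1,t_2)=(-1,-1),\ (-1,0),\ (0,-1),\ (1,-1),\ (2,-1)\,.\]
\end{remark}

\section{Connectedness of saturated chains under fifteen relations}\label{moves-section}

An element of $T_J$ with $\eps_1=\eps_2=1$, recorded as $n_1n_2\ldots|n_1'n_2'\ldots$, gives the relation
\[f_1^{n_1}f_2^{n_2}f_1^{n_3}\cdots=f_2^{n_1'}f_1^{n_2'}f_2^{n_3'}\cdots\,.\]
We cancel the longest common right factor of the two sides and call the result a \emph{basic relation}. For example, $124|1312$ gives $f_1f_2^2f_1^2=f_2f_1^3f_2$. Doing this for each such entry of Table~\ref{tableT} produces Table~\ref{tableR}. Its first two lines are Stembridge's relations, and the next two are Sternberg's.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r@{\;=\;}l|l}
\text{degree}&\multicolumn{2}{c|}{\text{relation}}&\text{types}\\\hline
2&f_1f_2&f_2f_1&A_1\times A_1,\ A_2,\ B_2,\ G_2\\
4&f_1f_2^2f_1&f_2f_1^2f_2&A_2,\ B_2,\ G_2\\
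5&f_1f_2^2f_1^2&f_2f_1^3f_2&B_2,\ G_2\\
7&f_1f_2^2f_1^3f_2&f_2f_1^3f_2^2f_1&B_2\\\hline
6&f_1f_2^2f_1^3&f_2f_1^4f_2&G_2\\
8&f_1f_2^2f_1^4f_2&f_2f_1^3f_2^2f_1^2&G_2\\
9&f_1f_2^2f_1^4f_2^2&f_2f_1^4f_2^3f_1&G_2\\
9&f_1f_2^2f_1^5f_2&f_2f_1^4f_2^2f_1^2&G_2\\
10&f_1f_2^2f_1^5f_2^2&f_2f_1^4f_2^3f_1^2&G_2\\
10&f_1f_2^2f_1^4f_2^2f_1&f_2f_1^3f_2^2f_1^3f_2&G_2\\
11&f_1f_2^2f_1^5f_2^2f_1&f_2f_1^4f_2^2f_1^3f_2&G_2\\
12&f_1f_2^2f_1^5f_2^3f_1&f_2f_1^4f_2^3f_1^3f_2&G_2\\
13&f_1f_2^2f_1^5f_2^3f_1^2&f_2f_1^4f_2^3f_1^4f_2&G_2\\
14&f_1f_2^2f_1^5f_2^3f_1^3&f_2f_1^4f_2^3f_1^5f_2&G_2\\
16&f_1f_2^2f_1^5f_2^3f_1^4f_2&f_2f_1^4f_2^3f_1^5f_2^2f_1&G_2
\end{array}\]
\caption{The basic relations of finite type.}\label{tableR}
\end{table}

\begin{theorem}\label{moves}
For any symmetrizable $\g$, any two saturated chains from $\hat0$ to a vertex $v$ of $B(\lambda)$ are connected by moves that use basic relations. If $\g$ is $2$-spherical, these relations are among the fifteen in Table~{\rm \ref{tableR}}. Their degrees are then at most $d=\max_Jd_J$, and moves of degree less than $d$ do not suffice in $B(\rho)$.
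\end{theorem}

\begin{proof}
We follow the induction on the rank of $v$ from \cite[Section~4]{HL}. Two chains with the same last edge are connected by the induction hypothesis. Suppose that the last edges have colors $i\ne j$. Apply (T) at $v$ with the threshold $(\eps_i(v)-1,\eps_j(v)-1)$, and extend both greedy chains down to $\hat0$ in the same way. The two resulting chains differ by one move, which uses a basic relation. Each of them shares its last edge with one of the given chains, so the first assertion follows. The list of relations and the bound on their degrees come from Theorem~\ref{explicit} and Lemma~\ref{size}.

For the last assertion, choose $J=\{i,j\}$ with $d_J=d$. The $J$-component of $\hat0$ in $B(\rho)$ is $B_J(\rho)$, and by weight considerations it is a lower interval $[\hat0,v]$. It has saturated chains beginning with either color. In passing from one kind to the other, some move changes the first edge. This move exchanges two chains from $\hat0$ to a common upper bound $z$ of $f_i(\hat0)$ and $f_j(\hat0)$. Since the key is a poset map, the key of $z$ in $B_J(\rho)$ is the longest element $w_\circ$.

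The only vertex with this key is $v$; cf.\ \cite[Section~6]{HL}. Indeed, the key is the initial direction of a Lakshmibai-Seshadri path \cite{Li}. A path of shape $\rho$ can leave the direction $w_\circ$ at a time $0<a<1$ only if $a\inner{w_\circ\rho}{\alpha^\vee}$ is an integer for some simple root $\alpha$, and this number is $-a$. So $z=v$, and the move has degree $d$.
\end{proof}

\begin{remark}
In finite type, reversing all edges of $B(\lambda)$ gives the crystal of the dual representation. So Theorem~\ref{moves} also holds for upper intervals, with each relation read backwards.
\end{remark}

\section{Negative results when some pair of colors has infinite type}\label{negative-section}

Throughout this section, $\g$ has arbitrary rank, and $J=\{1,2\}\subseteq I$ satisfies $a_{12}a_{21}\ge4$. The Weyl group of $J$ is then infinite dihedral.

\begin{theorem}\label{negative}
For every $r\ge1$ there is a dominant weight $\lambda$ with the following two properties.
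\begin{enumerate}
\item[{\rm (1)}] There are two saturated chains in $B(\lambda)$ from $\hat0$ to the same vertex which are not connected by moves of degree at most $r$.
\item[{\rm (2)}] There is an $I$-graph $X$ on the vertex set of $B(\lambda)$ which is not isomorphic to any highest weight crystal, although each of its $r$-balls is isomorphic to an $r$-ball of $B(\lambda)$. Moreover, $X$ has least element $\hat0$, it has the same string lengths as $B(\lambda)$, and each of its edges of color $i$ lowers the weight by $\alpha_i$.
\end{enumerate}
\end{theorem}

We will need three lemmas. The first finds a wall in an auxiliary graph $D$. The other two place two copies of the relevant part of $D$ in the coordinate model of Section~\ref{coordinates}. Fix
\[h=2r+1\,,\qquad n=2h+1\,,\qquad N=2n+9\,,\]
and choose the sequence $\iota$ so that, for $k\le N$, we have $i_k=1$ for $k$ odd and $i_k=2$ for $k$ even.

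For $b\in B_J(\infty)$, let $\ell(b)$ be the length of $\kappa(b)$. If $b\ne\hat0$, then $\kappa(b)$ has exactly one left descent, denoted $\des(b)\in J$. By (K2),
\begin{equation}\label{descent}
\eps_i(b)=0\ \text{ implies }\ \des(b)\ne i\,.
\end{equation}
Let $D$ be the $J$-colored graph on $B_J(\infty)\times B_J(\infty)$ given by the mutually inverse operators
\[f_i(c,b)=\begin{cases}(c,f_i(b))&\text{if }\eps_i(c)\le\eps_i(b),\\(e_i(c),b)&\text{if }\eps_i(c)>\eps_i(b),\end{cases}
\qquad
e_i(c,b)=\begin{cases}(c,e_i(b))&\text{if }\eps_i(c)<\eps_i(b),\\(f_i(c),b)&\text{if }\eps_i(c)\ge\eps_i(b).\end{cases}\]
This is the tensor product $B_J(-\infty)\otimes B_J(\infty)$. Let $D_m$ be the set of pairs with $\ell(c),\ell(b)\le m$. For $c,b\ne\hat0$, put
\[\nu(c,b)=\begin{cases}\ell(c)+\ell(b)&\text{if }\des(c)=\des(b),\\ \ell(c)+\ell(b)-1&\text{otherwise.}\end{cases}\]
Let $U\subseteq D_n$ be the set of pairs with $c,b\ne\hat0$ and $\nu(c,b)=2h$. Set $\chi(c,b)=1$ if $\ell(b)>h$, and $\chi(c,b)=0$ otherwise. Finally, the \emph{wall} $\Omega$ is the set of edges $(c,b)\to(c,f_i(b))$ of $D$ with $\ell(c)=\ell(b)=h$ and $\ell(f_i(b))=h+1$.

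\begin{lemma}\label{wall}
The wall has the following properties.
\begin{enumerate}
\item[{\rm (1)}] Every vertex of $D$ within distance $2r$ of an endpoint of an edge of $\Omega$ lies in $U$.
\item[{\rm (2)}] An edge with both endpoints in $U$ belongs to $\Omega$ if and only if $\chi$ differs at its endpoints.
\item[{\rm (3)}] There are directed paths $P,Q$ in $D_n$ with the same endpoints, starting at a vertex of the form $(c,\hat0)$, such that $P$ passes through $(\hat0,\hat0)$ and avoids $U$, while $Q$ has exactly one edge in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\nu$ agrees at the two endpoints of an edge whenever it is defined at both. Let the edge have color $i$, and let $j$ be the other color. We may assume that one of the two keys changes.

Suppose that the edge is $(c,b)\to(c,f_i(b))$. Then $\eps_i(b)=0$ by (K1), and so $\eps_i(c)=0$. By \eqref{descent} we have $\des(c)=\des(b)=j$, while $\des(f_i(b))=i$ by (K2). Hence $\nu=\ell(c)+\ell(b)$ at both ends. Suppose instead that the edge is $(c,b)\to(e_i(c),b)$. Then $\eps_i(c)=1$ by (K1), and so $\eps_i(b)=0$. Now $\des(e_i(c))=\des(b)=j$ and $\des(c)=i$, so $\nu=\ell(c)+\ell(b)-1$ at both ends. This proves the claim.

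The first case shows that the endpoints of an edge of $\Omega$ lie in $U$. It also shows that an edge inside $U$ along which $\ell(b)$ passes from $h$ to $h+1$ has $\ell(c)=h$, which gives (2). Each of $\ell(c),\ell(b)$ changes by at most $1$ along an edge. So both stay positive on a walk of length at most $2r=h-1$ starting from the wall, and the claim gives (1).

For (3), let $b_k$ be the extremal vertex of $B_J(\rho)$ of weight $s_{i_k}\cdots s_{i_1}\rho$, for $0\le k\le n$. Then $\ell(b_k)=k$ by (K4). Also $\eps_{i_k}(b_{k-1})=0$ and $b_k=f_{i_k}^{y_k}(b_{k-1})$ for some $y_k>0$. Let $P$ be the path which runs along these strings through
\[(b_n,\hat0),\ (b_{n-1},\hat0),\ \ldots,\ (\hat0,\hat0),\ (\hat0,b_1),\ \ldots,\ (\hat0,b_n)\,.\]
It avoids $U$. Since $n$ is odd, $i_{n+1-k}=i_k$. Starting from $(b_{n+1-k},b_{k-1})$, repeated application of $f_{i_k}$ therefore leads first to $(b_{n-k},b_{k-1})$ and then to $(b_{n-k},b_k)$. Doing this for $k=1,\ldots,n$ gives a path $Q$ from $(b_n,\hat0)$ to $(\hat0,b_n)$. Along $Q$, the number $\ell(b)$ passes from $h$ to $h+1$ exactly once. This happens for $k=h+1$, when the first component is $b_{n-h-1}=b_h$. So that edge, and no other, belongs to $\Omega$.
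\end{proof}

Regard $\ZZ^N$ as a subset of $\ZZ^\infty$, and let $\pi:\ZZ^\infty\to\ZZ^N$ keep the first $N$ coordinates. Divide these positions into three blocks:
\[K_1=\{1,\ldots,n+3\}\,,\qquad K_2=\{n+4,n+5,n+6\}\,,\qquad K_3=\{n+7,\ldots,N\}\,.\]
Let $\delta\in\ZZ^N$ have entry $1$ at position $n+4$, entry $-1$ at position $n+6$, and zeros elsewhere. These two positions have the same color. Hence $\wt(\delta)=0$, and $\sigma_k(\delta)=0$ for all $k\notin K_2$.

\begin{lemma}\label{basepoint}
For every sufficiently large integer $M$ there is $p\in\ZZ^N$ such that $p$ and $p+\delta$ both lie in $B(\infty)$, and both satisfy $\sigma_k=M$ for $k\in K_1\cup K_3$ and $\sigma_k\le M$ for $k\in K_2$.
\end{lemma}

\begin{proof}
The map $(\sigma_1,\ldots,\sigma_N)$ is a unitriangular automorphism of $\ZZ^N$. Define $q\in\ZZ^N$ by $\sigma_k(q)=1$ for all $k\le N$. In the notation of Theorem~\ref{cone},
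\[q_N=1\,,\qquad q_{N-1}=1+m_{N-1}\,,\qquad q_k=m_kq_{k+1}-q_{k+2}\quad(k\le N-2)\,.\]
The recurrences for $q$ and $\tau$ show that $\tau_kq_k-\tau_{k-1}q_{k+1}$ is independent of $k$ for $1\le k\le N-1$. Its value at $k=N-1$ is $\tau_{N-1}+\tau_N>0$. By downward induction, all of $q_1,\ldots,q_N$ are positive. So $q$ satisfies strictly every inequality of Theorem~\ref{cone} that involves the first $N$ coordinates.

Let $A=\max_k|\sigma_k(\delta)|$. Define $q'\in\ZZ^N$ by $\sigma_k(q')=-A$ on $K_2$ and $\sigma_k(q')=0$ on $K_1\cup K_3$, and put $p=Mq+q'$. The conditions on the $\sigma_k$ hold. For large $M$, both $p$ and $p+\delta$ lie in $B_J(\infty)$ by Theorem~\ref{cone}, so they can be brought to zero by $e_1$ and $e_2$. On $\ZZ^N$ these two operators act in the same way for $\iota$ as for the rank two sequence $(1,2,1,\ldots)$, because $\sigma_k=0$ for $k>N$ in both cases. Hence $p,p+\delta\in B(\infty)$.
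\end{proof}

Elements of $B_J(\infty)$ will be given coordinates with respect to $(1,2,1,\ldots)$. The coordinates of $b$ vanish after position $\ell(b)+1$. To see this, build $b$ from $\hat0$ as in (K3). The first power of an operator acts at position $1$ or $2$. Further, if a sequence vanishes after position $t$, and position $t+1$ has color $i$, then no power of $f_i$ changes a position after $t+1$.

For $(c,b)\in D_{n+1}$, let $\gamma$ and $\beta$ be the coordinates of $c$ and $b$, and define $\zeta(c,b)\in\ZZ^N$ by
\[\zeta(c,b)_k=p_k+\beta_k-\gamma_{N+1-k}\,.\]
Here $b$ affects only the block $K_1$, and $c$ only the block $K_3$. So $\zeta$ is injective.

\begin{lemma}\label{copy}
Let $(c,b)\in D_n$, let $z\in\ZZ^\infty$ satisfy $\pi(z)=\zeta(c,b)$, and let $i\in I$.
\begin{enumerate}
\item[{\rm (1)}] Either $\pi(f_i(z))=\pi(z)$, or else $i\in J$ and $\pi(f_i(z))=\zeta(f_i(c,b))$. The same holds for $e_i$ when $e_i(z)\ne\Bzero$.
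\item[{\rm (2)}] If $z=\zeta(c,b)$, $i\in J$ and $M+\inner{\wt(c)}{\alpha_i^\vee}>0$, then $f_i(z)=\zeta(f_i(c,b))$.
\item[{\rm (3)}] We have $\eps_i(z+\delta)=\eps_i(z)$ and $f_i(z+\delta)=f_i(z)+\delta$. If $\eps_i(z)>0$, then also $e_i(z+\delta)=e_i(z)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin J$, then all positions of color $i$ exceed $N$, and the assertions are clear. Let $i\in J$, and let $k\le N$ have color $i$. Since $N$ is odd, $i_{N+1-l}=i_l$ for all $l\le N$. Using $a_{ii}=2$, we find that the contribution of $\gamma$ to $\sigma_k(z)$ is
\[-\gamma_{N+1-k}-\sum_{l<N+1-k}a_{ii_l}\gamma_l=\inner{\wt(c)}{\alpha_i^\vee}+\sigma_{N+1-k}(\gamma)\,.\]
Put $C=M+\inner{\wt(c)}{\alpha_i^\vee}+\sum_{l>N}a_{ii_l}z_l$, which does not depend on $k$. As $\beta$ and $\gamma$ vanish after position $n+1$, we obtain
\begin{equation}\label{blocks}
\sigma_k(z)=C+\sigma_k(\beta)\ \text{ on }K_1\,,\qquad \sigma_k(z)\le C\ \text{ on }K_2\,,\qquad \sigma_k(z)=C+\sigma_{N+1-k}(\gamma)\ \text{ on }K_3\,.
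\end{equation}
One of the positions $n+2,n+3$ has color $i$. Hence the maxima of $\sigma_k(z)$ over the positions of color $i$ in $K_1$ and in $K_3$ are $C+\eps_i(b)$ and $C+\eps_i(c)$, respectively. Both are at least $C$. So no position of $K_2$ is the first or the last $i$-maximizer of $z$.

Suppose that $f_i$ acts at a position $k\le N$. If $\eps_i(c)\le\eps_i(b)$, then $k$ is the first $i$-maximizer of $\beta$, so $b$ is replaced by $f_i(b)$. Otherwise $\eps_i(c)>0$ and $N+1-k$ is the last $i$-maximizer of $\gamma$, so $c$ is replaced by $e_i(c)$. Likewise, suppose that $e_i$ acts at a position $k\le N$. If $\eps_i(c)\ge\eps_i(b)$, then $N+1-k$ is the first $i$-maximizer of $\gamma$, and otherwise $k$ is the last $i$-maximizer of $\beta$. These are the rules defining $D$, which proves (1).

In (2) we have $C>0$, while $\sigma_k(z)=0$ for $k>N$. So $f_i$ acts at a position $k\le N$.

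Finally, adding $\delta$ changes $\sigma_k$ only on $K_2$, and \eqref{blocks} remains true by Lemma~\ref{basepoint}. So $z$ and $z+\delta$ have the same $\eps_i$ and the same first and last $i$-maximizers. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm \ref{negative}}]
Take $M$ large enough for Lemma~\ref{basepoint}, and so that $M+\inner{\wt(c)}{\alpha_i^\vee}>0$ for $i\in J$ and all vertices $(c,b)$ of $P$ and $Q$. By Lemma~\ref{copy}, the images $\zeta(P)$ and $\zeta(Q)$ are directed paths in $\ZZ^\infty$, and so are their translates by $\delta$. The first two are connected to $p=\zeta(\hat0,\hat0)$, and the last two to $p+\delta$. So all four lie in $B(\infty)$. Choose $\lambda$ such that they lie in $B(\lambda)$.

Define
\[Y=\{z\in B(\lambda)\,:\,\pi(z)\in\zeta(U)\text{ and }z+\delta\in B(\lambda)\}\,,\qquad Y'=Y+\delta\,.\]
For $z\in Y$, let $\bar z\in U$ be given by $\pi(z)=\zeta(\bar z)$, and put $\chi(z)=\chi(\bar z)$. By Lemma~\ref{copy}~(3) and \eqref{phi}, the vertices $z$ and $z+\delta$ have the same string lengths. Moreover, translation by $\delta$ maps the edges of $B(\lambda)$ at $z$ bijectively to those at $z+\delta$. On the block $K_2$, elements of $Y$ agree with $p$ and elements of $Y'$ agree with $p+\delta$. Since $\delta$ has two nonzero entries, $Y$ and $Y'$ are disjoint, and no edge joins them.

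Let $\widetilde\Omega$ be the set of edges of $B(\lambda)$ that have both endpoints in $Y$ and different values of $\chi$ at these endpoints. By Lemmas~\ref{copy}~(1) and~\ref{wall}~(2), the map $z\mapsto\bar z$ sends these edges into $\Omega$. We claim:
\begin{enumerate}
\item[$(*)$] every vertex of $B(\lambda)$ within distance $2r$ of an endpoint of an edge of $\widetilde\Omega$ lies in $Y$, and likewise for $\widetilde\Omega+\delta$ and $Y'$.
\end{enumerate}
Indeed, consider a walk $z^0,z^1,\ldots$ from an endpoint of an edge of $\widetilde\Omega$. Suppose that $t<2r$, that $z^t\in Y$, and that $\bar z^t$ is within distance $t$ of $\bar z^0$. Then $z^{t+1}+\delta\in B(\lambda)$, by the previous paragraph. By Lemma~\ref{copy}~(1), we have $\pi(z^{t+1})=\zeta(v)$ with $v$ equal or adjacent to $\bar z^t$, and $v\in U$ by Lemma~\ref{wall}~(1). So $z^{t+1}\in Y$, and the first statement follows by induction. The second follows by translating a walk by $-\delta$, one step at a time.

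Let $R$ be a saturated chain from $\hat0$ to the common initial vertex of $\zeta(P)$ and $\zeta(Q)$. This vertex agrees with $p$ on $K_1$, and coordinates weakly increase along $R$. Every element of $Y\cup Y'$ exceeds $p$ at some position of $K_1$, so $R$ avoids $Y\cup Y'$. By Lemma~\ref{wall}~(3), the path $\zeta(P)$ also avoids $Y\cup Y'$. The path $\zeta(Q)$ avoids $Y'$ and has exactly one edge in $\widetilde\Omega$. Write $R_P$ and $R_Q$ for the saturated chains obtained by following $R$ with $\zeta(P)$ and with $\zeta(Q)$, and let $w$ be their common top vertex.

We can now prove (1). The two segments in a move of degree at most $r$ form a closed walk of length at most $2r$. If this walk uses an edge of $\widetilde\Omega$, then it lies in $Y$ by $(*)$. Its steps in $\widetilde\Omega$ are then exactly those at which $\chi$ changes, so there is an even number of them. Hence such moves preserve the parity of the number of edges of a chain that lie in $\widetilde\Omega$. This number is $0$ for $R_P$ and $1$ for $R_Q$.

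For (2), we construct $X$ from $B(\lambda)$ as follows. For each edge $z\to z'$ in $\widetilde\Omega$, replace the two edges
\[z\to z'\,,\quad z+\delta\to z'+\delta\qquad\text{by}\qquad z\to z'+\delta\,,\quad z+\delta\to z'\,,\]
keeping their common color. Every vertex retains the same colors of incoming and outgoing edges. Along an edge of $X$ of color $i$, the functions $\eps_i$, $\varphi_i$ and $\wt$ of $B(\lambda)$ still change by $1$, $-1$ and $-\alpha_i$. So $X$ is an $I$-graph with the same string lengths as $B(\lambda)$. Every vertex other than $\hat0$ receives an edge from a vertex of lower rank, so $\hat0$ is a least element.

Next we compare balls. Let $S$ be the set of endpoints of the replaced edges. The distance from a vertex to $S$ is the same in $X$ as in $B(\lambda)$. If this distance exceeds $r$, then the vertex has the same $r$-ball in both graphs. If not, then by $(*)$ its $r$-ball in either graph is contained in $Y\cup Y'$.

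Let $\theta$ be the involution of $Y\cup Y'$ which, for each $z\in Y$, exchanges $z$ and $z+\delta$ if $\chi(z)=1$ and fixes both if $\chi(z)=0$. The edges that we replaced are exactly those along which $\chi$ changes, together with their translates. Therefore $\theta$ is an isomorphism between the subgraphs of $X$ and of $B(\lambda)$ induced on $Y\cup Y'$, and it preserves $S$ and the string lengths. If $x$ is within distance $r$ of $S$, then so is $\theta(x)$. It follows that $\theta$ maps the $r$-ball of $x$ in $X$ isomorphically onto the $r$-ball of $\theta(x)$ in $B(\lambda)$.

Finally, suppose that $X$ is a highest weight crystal. The string lengths at $\hat0$ then force $X\cong B(\lambda)$. In $B(\lambda)$, the color sequences of $R_P$ and $R_Q$ lead from $\hat0$ to the same vertex. In $X$, the first sequence still leads to $w$. The second follows $R_Q$ up to its edge in $\widetilde\Omega$, and follows $\zeta(Q)+\delta$ from then on, so it leads to $w+\delta\ne w$. This is a contradiction.
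\end{proof}

In types $A_1^{(1)}$ and $A_2^{(2)}$, the following consequence confirms the expectation stated in \cite{Ts}.

\begin{corollary}\label{confluence}
Let $\g$ be of rank two and of infinite type. For every $r$, some highest weight crystal of $\g$ has a vertex $x$ with $e_1(x),e_2(x)\ne\Bzero$ such that every common lower bound of $e_1(x)$ and $e_2(x)$ is more than $r$ ranks below $x$.
\end{corollary}

\begin{proof}
Otherwise the induction in the proof of Theorem~\ref{moves} would connect the saturated chains of every lower interval by moves of degree at most $r$, contrary to Theorem~\ref{negative}~(1).
\end{proof}

\begin{remarks}
(1) Two ingredients above have relatives in the literature. The function $\nu$ compares the keys of two tensor factors, much as the invariant of Kushwaha, Raghavan and Viswanath \cite{KRV} does for a product of two highest weight crystals. Their invariant is constant on connected components, whereas $\nu$ is conserved only away from the axes $c=\hat0$ and $b=\hat0$, and this is what creates long cycles. Translations of coordinates that commute with the crystal operators were used by Kanakubo and Nakashima \cite{KN} in their study of cellular crystals.

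(2) The contrast with the weak order is sharp here. A pair of generators of a Coxeter group whose product has infinite order contributes no braid move at all. In crystals, such a pair forces infinitely many moves.
\end{remarks}

\section{Local structure determines crystals exactly in the $2$-spherical case}\label{final-section}

We finish by combining the positive and the negative results.

\begin{theorem}\label{main}
For a symmetrizable Kac-Moody algebra $\g$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] We have $a_{ij}a_{ji}\le3$ for all $i\ne j$.
\item[{\rm (2)}] The highest weight crystals of $\g$ have a local characterization.
\item[{\rm (3)}] There is a finite set of relations amongst crystal operators whose moves connect any two saturated chains from $\hat0$ to $v$, for every vertex $v$ of every $B(\lambda)$.
\end{enumerate}
When these conditions hold, {\rm (P3)} and {\rm (T)}, with $T_J$ as in Table~{\rm \ref{tableT}}, form a local characterization of radius at most $16$, and the relations in Table~{\rm \ref{tableR}} suffice in {\rm (3)}.
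\end{theorem}

\begin{proof}
Assume (1). Then (2) follows from Corollary~\ref{radius} and Theorem~\ref{characterization}, since a graph with a least element is connected and has a source. Theorems~\ref{explicit} and~\ref{moves} give (3) and the final assertion.

Suppose that (1) fails. Then (2) fails by Theorem~\ref{negative}~(2). A finite set of relations has bounded degree, so (3) fails by Theorem~\ref{negative}~(1).
\end{proof}

\end{document}
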